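# Coherent Quantum Targeting with Interactions: Bose-Hubbard systems on arbitrary lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent quantum targeting steers a localized many-body state to a prescribed target. The existing protocol for Bose-Hubbard systems switches the interactions off and requires a search for a rare mean-field trajectory. This work proves that both requirements can be dropped. On any connected lattice, with fixed hopping and fixed interaction, time-dependent chemical potentials steer any coherent or number-projected coherent state to any other with many-body infidelity $O(N^{-k})$, for any prescribed $k$. At bounded coordination number the duration is linear in the lattice diameter, which is the optimal scaling, and independent of the particle number $N$. The interaction strength enters the time bound only through an additive term, which stays bounded in the chaotic regime and at all stronger couplings. The potentials used grow polynomially with $N$. If a longer, still $N$-independent, duration is allowed, bounded piecewise constant potentials suffice.

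## 1. Introduction

Sensitivity to small perturbations makes a chaotic system hard to predict, but it also allows distant states to be reached quickly. Classical targeting exploits this fact [1]. Its quantum version must in addition keep a wave packet from spreading along the way [2].

Beringer, Steinhuber, Urbina, Richter and Tomsovic [3] brought quantum targeting to Bose-Hubbard systems. They locate a heteroclinic mean-field trajectory, switch the interaction off, and imitate its mean-field effect with chemical potentials. Three limitations remain.

1. The interaction must vanish. A known residual interaction is compensated in the motion of the centroid, but it still deforms the state.
2. The search becomes exponentially difficult with lattice size. The examples are a four-site ring and its symmetric tilings.
3. A mismatch $\delta x$ between the final and target centroids gives the fidelity $\exp(-\delta x^2/2\hbar_{\rm eff})$. For a fixed trajectory, this decays exponentially with $N$.

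Related work treats other regimes. Weak perturbations of a chaotic system have been argued to give full state control on a time scale that grows logarithmically in the classical limit [4]. Tilt sequences control an interacting double well, explicitly for $U\gg J$ and by numerical optimization otherwise [5]. Circuits of double-well gates produce arbitrary single-particle unitaries for noninteracting atoms [6]. In two-mode systems, interaction-induced dephasing can be partly refocused [7], or reversed with the help of fast rotations [8]. Fast rotations between sites are unavailable when the hopping is fixed.

This paper removes all three limitations. The central result is a two-site gate that acts as an ideal beam splitter to any order in $1/N$, although the interaction is on and the hopping is bounded. The gate also undoes interaction effects accumulated over a time $t$, at a cost proportional to $\ln t$. To the author's knowledge, neither this gate nor the resulting targeting theorem was previously available, even at leading order.

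Section 2 introduces the model, states the results and reduces them to an algebraic problem. Section 3 constructs the gate, and Sec. 4 applies it to arbitrary lattices. Four lemmas are proved in the appendices.

## 2. Background

### 2.1. Bose-Hubbard systems and localized states

The lattice is a connected graph with $L\ge2$ sites, maximal degree $\Delta$ and diameter $D$. With energies in units of the hopping $J$,

$$
\hat H(t)=-\sum_{\langle ij\rangle}(\hat a_i^\dagger\hat a_j+{\rm h.c.})+\frac U2\sum_j\hat n_j(\hat n_j-1)+\sum_j\mu_j(t)\hat n_j .\tag{1}
$$

Only the $\mu_j$ are controlled. Throughout, $\hbar=L/N$ denotes the *effective* Planck constant. As in [3], $\gamma=U/\hbar$ is held fixed as $N$ grows. The strongly chaotic regime considered there is roughly $1<\gamma<3$.

For $z\in\mathbb C^L$ with $\|z\|^2=L$, let $|z\rangle$ be the coherent state with $\hat a_j|z\rangle=\hbar^{-1/2}z_j|z\rangle$. Let $|z\rangle_N$ be its normalized projection onto $N$ particles. The number $|z_j|^2$ is called the *mass* of site $j$. The fidelity $\mathcal F$ is the squared overlap of the exactly evolved state with the target.

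Constants $C_k$ depend only on $k$. Constants $C$ may depend on everything except $N$. Both may change from line to line.

### 2.2. Time scales and main results

**Theorem 1.** *Fix an integer $k\ge1$. For every lattice, every $\gamma\ne0$ and all $z,z'$ of norm $\sqrt L$, there is an $N$-independent time*

$$
T\le C_k\Big[\Delta D+|\gamma|^{-1}\ln^2\!\big(2+|\gamma|^{-1}\big)\Big]\tag{2}
$$

*with the following property. For every $N$, there are piecewise smooth potentials on $[0,T]$ that steer $|z\rangle$ to $|z'\rangle$, and $|z\rangle_N$ to $|z'\rangle_N$, with*

$$
1-\mathcal F\le CN^{-k}.\tag{3}
$$

*The potentials are bounded by a polynomial in $N$.*

In particular, $T\le C_k\Delta D$ uniformly for $|\gamma|\ge1$.

The linear growth with $D$ cannot be improved, by a standard speed-limit argument [9]. Take sites $o,o'$ at distance $D$ and set $\hat X=N^{-1}\sum_j{\rm dist}(o,j)\,\hat n_j$. Only the hopping fails to commute with $\hat X$, so

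$$
\Big|\frac{d\langle\hat X\rangle}{dt}\Big|\le\frac1N\sum_{\langle ij\rangle}2|\langle\hat a_i^\dagger\hat a_j\rangle|\le\frac1N\sum_{\langle ij\rangle}\langle\hat n_i+\hat n_j\rangle\le\Delta .
$$

Moving $N$ atoms from $o$ to $o'$ with $\mathcal F\ge1/2$ therefore requires $T\ge D/(2\Delta)$, whatever the potentials and the interaction.

Large potentials are used only to obtain the time bound.

**Theorem 2.** *Under the same assumptions, (3) can be achieved in an $N$-independent time with $\mu_j(t)=\mu_j^0(t)+\hbar\mu_j^1(t)$, where $\mu_j^0$ and $\mu_j^1$ are piecewise constant and independent of $N$.*

### 2.3. Control Hamiltonian

Put $\alpha_j=\sqrt\hbar\,\hat a_j$ and $I_j=\alpha_j^\dagger\alpha_j$. Consider the control Hamiltonian $\mathsf H/\hbar$, where

$$
\mathsf H=\sum_{\langle ij\rangle}(w_{ij}\alpha_i^\dagger\alpha_j+{\rm h.c.})+\frac\gamma2\sum_jI_j^2+\sum_jv_jI_j,\qquad v_j=v_j^0+\hbar v_j^1 .\tag{4}
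$$

It retains the full interaction. Equation (1) is the case $w_{ij}=-1$, $v_j=\mu_j-U/2$.

A *protocol* is a choice of piecewise smooth, $N$-independent functions $w_{ij}=\bar w_{ji}$ and $v_j^0,v_j^1\in\mathbb R$. It is *admissible* if $|w_{ij}|\le1$ and, at each time, the bonds with $w_{ij}\neq0$ are disjoint. Rapid modulation of the potentials, as in Floquet engineering [10], reproduces such protocols.

**Lemma 1.** *The evolution of $|z\rangle$ and $|z\rangle_N$ under an admissible protocol is reproduced by (1) in the same time, with norm error $O(N^{-k})$ and potentials polynomially bounded in $N$.*

### 2.4. Expansion around the mean field

Write $\alpha_j(0)=z_j+y_j$. Let $\mathcal A$ be the algebra of formal power series in $y_j,y_j^\dagger,\hbar$, with $[y_i,y_j^\dagger]=\hbar\delta_{ij}$. Give $y_j,y_j^\dagger$ *degree* one and $\hbar$ degree two. The Heisenberg equations

$$
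i\dot\alpha_j=\sum_lw_{jl}\alpha_l+\big(\gamma I_j+\gamma\hbar/2+v_j\big)\alpha_j\tag{5}
$$

have a unique solution in $\mathcal A$. Its constant term is the mean field $z(t)$, and each higher coefficient solves a linear equation driven by lower ones.

Set $K=k+2$. A protocol *realizes* an operation $V$ at $z$ if $\alpha(T)=V^\dagger\alpha(0)V$ up to terms of degree at least $K$. The evolutions never lower the degree, so realizations can be composed.

Two kinds of operations are needed. A unitary matrix $W$ defines the linear operation $\hat W^\dagger\alpha\hat W=W\alpha$. The Kerr operation is

$$
\Phi_j(s)=\exp\!\big[-i\gamma s\,(I_j-|z_j|^2)^2/2\hbar\big],
$$

where $z_j$ is the mean field at the moment it is applied. An *idle* site, with no hopping and $v_j=-\gamma|z_j|^2$, undergoes $\Phi_j(s)$ in a time $s>0$.

**Lemma 2.** *If a protocol realizes $\hat W$ at $z$, then it steers $|z\rangle$ to $|Wz\rangle$, and $|z\rangle_N$ to $|Wz\rangle_N$, with $1-\mathcal F\le CN^{-k}$.*

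Lemmas 1 and 2 are proved in Appendix A. Complex conjugation of (5) maps $(\gamma,w,v,z)$ to $(-\gamma,-\bar w,-v,\bar z)$. It therefore suffices to construct admissible protocols for $\gamma>0$.

## 3. Coherent quantum targeting on two sites

**Proposition.** *Let two neighboring sites have total mass $\rho>0$, and put $G=\gamma\rho/2$. For every $t\ge0$ there is a duration*

$$
\tau(G,t)\le C_k\big[1+(G^{-1/2}+G^{-1})\ln(2+t)\big]\tag{6}
$$

*such that, for every $W\in U(2)$ and all $s_j,s_j'\in[-t,t]$, an admissible protocol on the pair realizes*

$$
\Phi_1(s_1')\Phi_2(s_2')\,\hat W\,\Phi_1(s_1)\Phi_2(s_2)\tag{7}
$$

*in time exactly $\tau(G,t)$.*

The Kerr times may be negative. The gate thus reverses even the phase diffusion associated with the pair's conserved total number.

The proof occupies this section. Rescaling $\alpha$ by $\sqrt{2/\rho}$ and $\hbar$ by $2/\rho$ makes $\rho=2$ and replaces $\gamma$ by $G$. The gate moves the mean field to $(1,1)$, runs a closed loop there, and moves it to its destination. The loop corrects the errors of the other two stages.

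### 3.1. Reduction to a driven pendulum

Around a mean field with positive entries, the binomial and logarithmic series define Hermitian phases through $\alpha_j=e^{i\theta_j}\sqrt{I_j}$. They satisfy $[I_j,\theta_j]=i\hbar$. Define

$$
d=\frac{I_1-I_2}2,\qquad \varphi=\theta_1-\theta_2,\qquad 1+m=\frac{I_1+I_2+\hbar}2 .
$$

Then $[d,\varphi]=i\hbar$, and $m$ commutes with both. The identity $f(d)e^{-i\varphi/2}=e^{-i\varphi/2}f(d+\hbar/2)$ gives

$$
\alpha_1^\dagger\alpha_2=e^{-i\varphi/2}\sqrt{(1+m)^2-d^2}\;e^{-i\varphi/2}.
$$

In Weyl ordering, and up to a scalar, (4) is therefore

$$
\mathsf H=G(d^2+m^2)+2\sqrt{(1+m)^2-d^2}\;{\rm Re}(we^{-i\varphi})+v_dd+v_mm ,
$$

where $v_d$ and $v_m$ are freely adjustable affine functions of $\hbar$.

Now set

$$
\lambda=G^{-1/2},\qquad d=\lambda(\eta+\xi),\qquad h=\hbar/\lambda .
$$

Let $\sigma$ be the time in units of $\lambda$. The real function $\eta(\sigma)$ follows the mean imbalance. With $\{A,B\}=[A,B]/ih$, one has $\{\xi,\varphi\}=1$, and the generator in the moving frame is $\mathsf H-\eta'\varphi$. Put

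$$
r=\sqrt{\frac{(1+m)^2-\lambda^2(\eta+\xi)^2}{1-\lambda^2\eta^2}},
$$

and let $r_1$ be its first-order Taylor polynomial in $(\xi,m)$. For controls $u\in[-1,1]^3$, choose

$$
\eta'=u_2,\qquad w=\frac{-u_1+iu_2}{2\sqrt{1-\lambda^2\eta^2}} .
$$

This is admissible while $\lambda^2\eta^2\le1/2$. The potentials $v_d,v_m$ can then be chosen to make the generator $P_\lambda+Gm^2$, up to a scalar, where

$$
P_\lambda=\xi^2+u_1(r_1-r\cos\varphi)+u_2(r\sin\varphi-\varphi)+u_3h\xi .\tag{8}
$$

Its coefficients are smooth at $\lambda=0$. In that strong-coupling limit it describes a driven pendulum,

$$
P_0=\xi^2+u_1(1+m)(1-\cos\varphi)+u_2\big[(1+m)\sin\varphi-\varphi\big]+u_3h\xi .\tag{9}
$$

A *loop* is a piecewise constant control for which $\eta$ starts and ends at zero.

### 3.2. Controlling the fluctuations

Assign *weight* one to $\xi,\varphi$ and weight two to $m,h$. The bracket of Weyl-ordered monomials of weights $p$ and $q$ has weight $p+q-2$. Discard weights of $2K+2$ and above, and define the finite-dimensional real Lie algebra

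$$
\mathfrak g=\mathfrak{sl}_2\ltimes\mathfrak n,\qquad \mathfrak{sl}_2={\rm span}(\xi^2,\xi\varphi,\varphi^2).
$$

Here $\mathfrak n$ is spanned by the monomials of weight at least three, and is nilpotent. The generator (8) contains none of the monomials $1,\xi,\varphi,m,h$, so it lies in $\mathfrak g$. The element $m^2$ is central in $\mathfrak g$.

Each $Y\in\mathfrak g$ acts by $A\mapsto\{A,Y\}$ on the full two-site algebra $\mathcal A$ at $(1,1)$, modulo degree $K$. Indeed, every element of $\mathfrak g$ has degree at least two, so the action does not lower degrees. A discarded monomial has degree at least $K+1$, so it acts as zero.

Finite-dimensional representations of $\mathfrak{sl}_2(\mathbb R)$ integrate to $SL_2(\mathbb R)$. The action therefore integrates to

$$
\mathcal G=SL_2(\mathbb R)\ltimes\mathcal N,
$$

where $\mathcal N=\exp\mathfrak n$ is simply connected. The element $\exp Y$ represents the operation $e^{-iY/h}$.

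**Lemma 3.** *There are $\sigma_0>0$, $\lambda_0\in(0,1]$ and an open neighborhood $\Omega$ of the identity in $\mathcal G$, depending only on $k$, with the following property. For $0\le\lambda\le\lambda_0$, every element of $\Omega$ is the time-ordered exponential of $P_\lambda$ along an admissible loop of duration exactly $\sigma_0$.*

**Lemma 4.** *Let $\mathfrak u=\mathbb R\xi^2\oplus\mathfrak n$, normed by the sum of the absolute values of the coefficients. The time-ordered exponential of a path $Y$ in $\mathfrak u$ with $\int\|Y\|\le\ell$ belongs to $\Omega^n$ for all $n\ge C_k\ln(2+\ell)$.*

Both are proved in Appendix B. Lemma 3 is related to the control of stability matrices and of higher derivatives of classical flows [11]. The logarithm in Lemma 4 comes from amplification by squeezing, an idea also used in [12].

### 3.3. Assembling the gate

It suffices to treat a real rotation $W=R$ for which $z$ and $Rz$ have nonnegative entries. To see this, map $z$ to $(\sqrt2,0)$ by a diagonal unitary followed by such a rotation. Map $(\sqrt2,0)$ to $Wz$ by such a rotation followed by a diagonal unitary. The factor that must be inserted between these two maps to obtain $W$ fixes $(\sqrt2,0)$, so it is diagonal. Each diagonal unitary is produced by the potentials in unit time with $w=0$. The accompanying Kerr operations merely shift the $s_j,s_j'$ of an adjacent rotation by one.

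Suppose first that $G\ge G_0=\lambda_0^{-2}$. Write $R=R_{\rm out}R_{\rm in}$ with $R_{\rm in}z=(1,1)$. Both angles are at most $\pi/4$ in magnitude. Perform each rotation of the mean field in unit time, with constant imaginary $w$ and $v_j=-G|z_j|^2$ along the path. In the interaction picture referred to $(1,1)$, the two evolutions are $E_{\rm in}\hat R_{\rm in}$ and $\hat R_{\rm out}E_{\rm out}$.

The errors $E_{\rm in},E_{\rm out}$ are generated by $G(\nu_+^2+\nu_-^2)/2\hbar$. Here $\nu_\pm$ are the deviations of the two occupations from their mean-field values after a rotation through some angle $\beta$:

$$
\nu_\pm=m-\frac{\lambda h}2\pm\Big[\lambda\xi\cos2\beta+\Big(\sqrt{(1+m)^2-\lambda^2\xi^2}\,\cos\varphi-1\Big)\sin2\beta\Big].
$$

There is no constant term, and the weight-one term is a multiple of $\xi$. Hence $\nu_\pm^2\in\mathfrak u$, with norm at most $C_k$. A physical time $s$ contributes $sG^{3/2}\nu_\pm^2/2$ to the exponent in $\mathfrak g$.

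Let $\Phi$ and $\Phi'$ be the Kerr products on the right and left of (7). The loop must realize

$$
g=E_{\rm out}^{-1}\,(\hat R_{\rm out}^\dagger\Phi'\hat R_{\rm out})\,(\hat R_{\rm in}\Phi\hat R_{\rm in}^\dagger)\,E_{\rm in}^{-1}.
$$

The two middle factors are also generated by squares $\nu_\pm^2$. Thus $g$ is the time-ordered exponential of a path in $\mathfrak u$ of length at most $C_kG^{3/2}(1+t)$.

By Lemma 3, $n$ successive loops realize any element of $\Omega^n\exp(n\sigma_0Gm^2)$. By Lemma 4, this set contains $g$ if

$$
n\ge C_k\ln\!\big(2+C_kG^{3/2}(1+t)+n\sigma_0G\big).
$$

The condition holds for $n=\lceil C_k'\ln[G(2+t)]\rceil$ with $C_k'$ large. The loops take the physical time $n\sigma_0G^{-1/2}$. Since $G^{-1/2}\ln G$ is bounded for $G\ge1$, (6) follows.

For $G<G_0$, take the protocol for $G_0$ with Kerr times $s_jG/G_0$ and $s_j'G/G_0$. Multiply its entire Hamiltonian by $G/G_0$ and stretch time by the inverse factor. The result is admissible, has interaction $G$, and realizes (7) in time $(G_0/G)\,\tau(G_0,t)$. This proves the Proposition. ∎

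## 4. Coherent quantum targeting in arbitrary lattices

By (6), gates on nearly empty pairs are slow. The circuit is therefore arranged so that every gate carries substantial mass, however uneven $z$ and $z'$ may be.

### 4.1. Routing the condensate

Choose a breadth-first spanning tree with root $o$. Its depth is at most $D$.

An *inward sweep* on a subtree containing $o$ has one gate per edge. Each site $p$ is paired successively with its children $c_1,c_2,\dots$, and each gate moves the pair's whole mass to $p$. The gate $(p,c_i)$ waits for $(p,c_{i-1})$ and for all gates below $c_i$. Place every gate in the earliest possible round. Gates in one round are then disjoint, and there are at most $\Delta D$ rounds.

For the gate $(p,c_i)$, let $q$ be the total number of sites in the branches rooted at $c_1,\dots,c_i$. This is also the number of gates on which it depends, counting itself. A gate in round $r$ therefore has $q\ge r$.

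Three sweeps bring $z$ to the root.

**(i) Collect half the mass.** Starting at the leaves, define

$$
S_p=|z_p|^2-\tfrac12+\sum_{c\ {\rm child\ of}\ p}\max(S_c,0).
$$

Keep the root and, recursively, those children of kept sites that have $S_c>0$. For a kept site $c$, the number $S_c$ is the mass of its kept branch minus half the size of that branch. In an inward sweep on the kept subtree, every gate consequently has mass at least $q/2$. Also $S_o\ge\sum_j(|z_j|^2-\frac12)=L/2$, so the root ends with mass at least $L/2$.

**(ii) Spread it out.** Follow the sweep schedule of the full tree in reverse. At the gate $(p,c_i)$, give $c_i$ a mass equal to half the size of its branch, and leave the rest on $p$. By induction, $p$ holds at least $(q+1)/2$ before this gate. At the end every site holds at least $1/2$.

**(iii) Collect everything.** Make an inward sweep on the full tree. Every gate has mass at least $q/2$. Choose the last gate so that the amplitude on $o$ is $\sqrt L$.

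Append the inverse of the corresponding circuit for $z'$. The resulting six sweeps define a unitary $W$ with $Wz=z'$. With rounds counted in the inward direction, every gate in round $r$ has

$$
G\ge\gamma r/4 .\tag{10}
$$

### 4.2. Control time

Put $n=\Delta D$, and let $t\ge n$ be a parameter to be fixed. Allot to round $r$ the right side of (6) at $G=\gamma r/4$. That expression decreases with $G$, so by (10) all gates fit. The total duration satisfies

$$
T\le C_k\Big[n+\ln(2+t)\Big(\sqrt{\frac n\gamma}+\frac{1+\ln n}{\gamma}\Big)\Big]\le C_k'\Big[n+\frac{\ln^2(2+t)}\gamma\Big].
$$

Set $\Lambda=\ln(2+1/\gamma)$ and $t=A(n+\Lambda^2/\gamma)$. Then

$$
\ln^2(2+t)\le2\Lambda^2+2\ln^2(2+\gamma t),\qquad \gamma t\ge A\Lambda^2\ge A\ln^22 .
$$

For large $A$, depending only on $k$, these inequalities give $T\le t$.

The schedule is now fixed, and every idle interval has length at most $t$. Every site takes part in some gate. Assign each idle interval to the next gate on that site, or to the previous gate if there is no next one. A negative Kerr time in (7) then cancels it.

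The resulting admissible protocol realizes $\hat W$ in a time obeying (2). Lemmas 1 and 2 complete the proof of Theorem 1. ∎

**Remark.** For $z'=z$ the circuit has $W=1$. Adding Kerr times to the first gate on each site then realizes $\prod_j\Phi_j(s_j)$ for arbitrary real $s_j$. It suffices to enlarge $t$ until $T+\max_j|s_j|\le t$, which is possible because $T$ grows only logarithmically with $t$.

### 4.3. Bounded potentials

Two standard results of control theory are needed [13].

- **Nagano's theorem.** The points reached from a given point along a family of analytic vector fields, using times of either sign, form an immersed manifold, the orbit. Its tangent spaces are spanned by the Lie algebra that the family generates.
- **Krener's theorem.** Suppose the Lie algebra generated by a family spans every tangent space of a $p$-dimensional manifold. From any point, some sequence of $p$ fields has an endpoint map of rank $p$ at some positive durations. In particular, the reachable set has nonempty interior.

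Modulo degree $K$, Eq. (5) is a finite-dimensional polynomial differential equation with globally defined solutions. Call its vector fields *physical* if $w_{ij}=-1$ and $v^0,v^1$ are constant.

Differences of physical fields give the on-site phase fields belonging to $v_j^0$ and $v_j^1$. Brackets with phase fields isolate the hopping on any single bond, with any complex amplitude. Subtraction then isolates the total interaction. These phase, bond and interaction fields generate the same Lie algebra as the physical ones. Let $\mathcal M$ be their orbit through $\alpha(0)$. It contains $W\alpha(0)$.

*Endpoints of admissible protocols are dense in $\mathcal M$.* Phase flows are realized by applying potentials with $w=0$ and removing the Kerr operations by the Remark. The Remark then also realizes the interaction flow for either sign of time. Together with the Proposition, it realizes any bond flow on a pair of nonzero mass.

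Empty pairs can be avoided by an arbitrarily small change of a given product of flows. First prepend short bond flows that spread mass from an occupied site to all sites. Then adjust the later durations slightly, so that every site is occupied after each factor. This is possible because, along a bond flow, an initially nonzero amplitude has only isolated zeros.

*Physical endpoints are dense as well.* The modulation of Appendix A.1 gives bounded hopping amplitudes whose time integrals converge uniformly to those of $w_{ij}$. Equation (5) is affine in these amplitudes and its fields are tangent to $\mathcal M$, so the endpoints converge in $\mathcal M$ [13, Ch. 8]. The potentials can then be approximated in $L^1$ by piecewise constant ones.

Finally, apply Krener's theorem backward in time. It gives a nonempty open subset of $\mathcal M$ from which physical fields reach $W\alpha(0)$ exactly. That subset contains a physical endpoint. Hence a piecewise constant physical protocol realizes $\hat W$, and Lemma 2 proves Theorem 2. ∎

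## 5. Conclusion

Chemical potentials alone achieve coherent quantum targeting in the interacting Bose-Hubbard model, on every connected lattice and to every order in $1/N$. No symmetry or common energy surface is required. The search in the lattice phase space is replaced by an explicit circuit and a two-site control problem whose dimension depends only on $k$. Exponential instability remains a resource: it amplifies small corrections and produces the logarithm in (6).

The results have limits. The elementary loops of Lemma 3 are proved to exist but are not given in closed form. The constant in (3) is not estimated, so the fidelity bound concerns large $N$ at fixed lattice and fixed $\gamma$. The modulation in Theorem 1 would eventually invalidate a single-band description of an experiment. Theorem 2 avoids this growth but gives no bound of the form (2). Combining the two theorems, and quantifying the sensitivity to noise, are left open.

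## Appendix A. From the control Hamiltonian to the many-body fidelity

### A.1. Proof of Lemma 1

Take $\mu_j=v_j+U/2+\dot\chi_j$ with $\chi_j(0)=\chi_j(T)=0$. In the frame defined by $\exp(-i\sum_j\chi_j\hat n_j)$, Eq. (1) takes the form (4) with hopping $\tilde w_{ij}=-e^{i(\chi_i-\chi_j)}$.

At a given time, divide the sites into blocks, namely the active pairs and the remaining single sites. On an active pair write $w_{ij}=-e^{i\vartheta}\cos\beta$ and take $\chi_i-\chi_j=\vartheta\pm\beta$. Add to each block an independent common phase $0$ or $\pi$. Averaging over these finitely many choices gives $w_{ij}$ on active pairs and zero on all other bonds.

In each time slot of length $\delta$, spend equal times on all these choices, and smooth the jumps over a time $\delta^2$. Then $\dot\chi=O(\delta^{-2})$. A full slot contributes $O(\delta^2)$ to $\int(\tilde w-w)$, except for the finitely many slots that contain a break of the protocol. Hence $\int_0^t(\tilde w-w)=O(\delta)$ uniformly in $t$.

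Let $B(t)$ be the time integral of the difference of the two Hamiltonians. In the $n$-particle sector, $\|B\|\le C\delta n$, and both Hamiltonians have norm at most $C(1+n)^2$. Their propagators $\tilde V$ and $V$ differ by

$$
-i\int_0^T\tilde V(T,t)\,\dot B(t)\,V(t,0)\,dt .
$$

Integration by parts bounds this by $C\delta(1+n)^3$. On $|z\rangle$ and $|z\rangle_N$ the error is therefore $O(\delta N^3)$. Choose $\delta$ of order $N^{-k-3}$. ∎

### A.2. Proof of Lemma 2

The argument is the coherent-state expansion of Hepp and of Ginibre and Velo [14]. Put $\epsilon=\sqrt\hbar$ and pass to the displaced frame $\hat a=z(t)/\epsilon+\hat b$. The mean-field equation cancels the terms of order $\epsilon^{-1}$. Up to a scalar, the generator is exactly

$$
H_0(t)+\epsilon H_1(t)+\epsilon^2H_2(t).
$$

The $H_r$ are $N$-independent polynomials in $\hat b,\hat b^\dagger$, and $H_0$ is quadratic. Solve

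$$
i\dot\psi_r=H_0\psi_r+H_1\psi_{r-1}+H_2\psi_{r-2},\qquad \psi_r(0)=\delta_{r0}|0\rangle ,
$$

with $\psi_r=0$ for $r<0$. Quadratic evolution and polynomial operators preserve Schwartz space, so every $\psi_r$ is a Schwartz vector.

The sum $\sum_{r<K-1}\epsilon^r\psi_r$ satisfies the Schrödinger equation with a residual of norm $O(\epsilon^{K-1})$. By unitarity and Duhamel's formula, it approximates the exact state to the same order.

The formal propagator $\mathcal U$ defined by this recursion satisfies $\hat b_j\,\mathcal U(T)=\mathcal U(T)\,\hat b_j(T)$, where $\hat b(T)=[\alpha(T)-z(T)]/\epsilon$. By hypothesis, $\hat b(T)=W\hat b+O(\epsilon^{K-1})$. Applying this to the vacuum gives $\hat b_j\psi_r(T)=0$ for all $j$ and all $r<K-1$. These $\psi_r(T)$ are thus multiples of the vacuum. The final state equals $|Wz\rangle$ up to a phase and a norm error $O(\epsilon^{K-1})$.

The $N$-particle projection commutes with the evolution. Its probability in either coherent state is $e^{-N}N^N/N!\ge1/(e\sqrt N)$. For projected states the norm error is therefore $O(N^{1/4}\epsilon^{K-1})$. With $K=k+2$, both infidelities are $O(N^{-k})$. ∎

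## Appendix B. Controllability of the driven pendulum

### B.1. The Lie algebra

Let $\mathfrak n_p$ be the span of the monomials of weight $p$. As in the generation of polynomial Hamiltonians from cubic ones [15],

$$
\mathfrak n_p=\{\mathfrak n_3,\mathfrak n_{p-1}\}\qquad(p\ge4).\tag{B.1}
$$

Indeed, $\{m\xi,\cdot\}=m\partial_\varphi$ and $\{h\xi,\cdot\}=h\partial_\varphi$ produce every monomial containing $m$ or $h$. For $i\ge2$,

$$
\{\xi^3,\xi^{i-2}\varphi^{j+1}\}=3(j+1)\xi^i\varphi^j+\text{terms containing }h .
$$

If $i<2$, then $j\ge2$, and the roles of $\xi$ and $\varphi$ can be exchanged. This proves (B.1).

Modulo weights four and above, the values of $P_0$ span

$$
\xi^2,\qquad\varphi^2,\qquad m\varphi-\varphi^3/6,\qquad h\xi .
$$

The first two generate $\mathfrak{sl}_2$. Under $\mathfrak{sl}_2$, the space $\mathfrak n_3$ splits into three irreducible modules: the cubics, ${\rm span}(m\xi,m\varphi)$ and ${\rm span}(h\xi,h\varphi)$. The first two are inequivalent, so $m\varphi-\varphi^3/6$ generates their sum. The element $h\xi$ generates the third.

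By (B.1) and nilpotency, the values of $P_0$ generate all of $\mathfrak g$. The same decomposition shows that $\{\mathfrak g,\mathfrak g\}=\mathfrak g$.

### B.2. Proof of Lemma 3

Generating $\mathfrak g$ is not enough, because the term $\xi^2$ has a fixed sign. Steps 1–3 show that at $\lambda=0$ loops nevertheless reach all of $\mathcal G$. Step 4 passes to $\lambda>0$.

**Step 1: an open set.** Adjoin $\eta$ and the elapsed time as coordinates. The generators become $(P_0(u),u_2,1)\in\mathfrak g\oplus\mathbb R^2$. The algebra they generate projects onto $\mathfrak g$, so its derived algebra is $\mathfrak g\oplus0$. It also projects onto $\mathbb R^2$, and is therefore all of $\mathfrak g\oplus\mathbb R^2$.

Krener's theorem gives a piecewise constant control whose endpoint in $\mathcal G\times\mathbb R^2$ is a local diffeomorphism as a function of the durations. Appending a fixed control is a group translation and preserves this property. Append one that returns $\eta$ to zero. It follows that the semigroup $\mathcal S\subset\mathcal G$ of loop endpoints has nonempty interior $\mathcal S^\circ$.

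**Step 2: weights two and three.** For $u_2=u_3=0$ and $u_1\in\{1/2,1\}$, the quadratic parts $\xi^2+u_1\varphi^2/2$ are two different oscillators. Their flows are periodic, so positive times include their inverses. They generate $SL_2(\mathbb R)$. Hence $\mathcal S$ projects onto $SL_2(\mathbb R)$, and so does $\mathcal S^\circ$, because $\mathcal S\mathcal S^\circ\subset\mathcal S^\circ$.

Write $\mathcal N_p=\exp\bigoplus_{q\ge p}\mathfrak n_q$. Choose $g\in\mathcal S^\circ$ projecting to $-1$. The map $(\xi,\varphi)\mapsto-(\xi,\varphi)$ changes the sign of every element of $\mathfrak n_3$, so $g^2\in\mathcal N_4$.

Thus $\Sigma=\mathcal S^\circ\cap\mathcal N$ is an open subsemigroup of $\mathcal N$ whose image in the vector space $\mathcal N/\mathcal N_4$ contains zero. That image is open and closed under addition, so it is the whole space.

**Step 3: higher weights.** This step is an instance of known results on subsemigroups of nilpotent groups [16]. A direct proof is short.

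Suppose that $\Sigma$ maps onto $\mathcal N/\mathcal N_p$, where $p\ge4$. Work modulo $\mathcal N_{p+1}$, so that $Z=\mathcal N_p/\mathcal N_{p+1}$ is a central vector group. Then $\Sigma\cap Z$ is a nonempty open subsemigroup of $Z$. Let $\omega$ be a linear form on $Z$ that is nonnegative on it.

For $f\in\mathcal N$ and $g\in\mathcal N_{p-1}$, there are $\zeta_i\in Z$ such that $f\zeta_1$, $g\zeta_2$, $f^{-1}\zeta_3$ and $g^{-1}\zeta_4$ lie in $\Sigma$. The product of their $n$th powers is

$$
[f,g]^{n^2}(\zeta_1\zeta_2\zeta_3\zeta_4)^n\in\Sigma\cap Z,\qquad [f,g]=fgf^{-1}g^{-1}.
$$

Letting $n\to\infty$ gives $\omega([f,g])\ge0$, and replacing $f$ by $f^{-1}$ gives equality. These commutators span $Z$ by (B.1), so $\omega=0$.

By convex separation, zero is therefore a positive linear combination of elements of $\Sigma\cap Z$. Openness allows the coefficients to be made rational, and then integer. So $\Sigma\cap Z$ contains zero and, being open, equals $Z$. Hence $\Sigma$ maps onto $\mathcal N/\mathcal N_{p+1}$.

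Induction gives $\Sigma=\mathcal N$. Together with Step 2, this gives $\mathcal S=\mathcal G$.

**Step 4: finite coupling.** Append to the loop of Step 1 a loop that inverts its endpoint. The endpoint map is now a local diffeomorphism with value $(1,0,\sigma_0)$ for some $\sigma_0$. By (8), it depends smoothly on $\lambda$ near zero. The implicit function theorem gives $\lambda_0$ and $\Omega$ such that $(g,0,\sigma_0)$ is attained for all $g\in\Omega$ and $0\le\lambda\le\lambda_0$. Since $|\eta|\le\sigma_0$, reducing $\lambda_0$ ensures admissibility. ∎

### B.3. Proof of Lemma 4

By (B.1), $\mathfrak u$ is generated by $\xi^2$ and the monomials of weight three. Call these the *basic* elements. Their one-parameter subgroups generate the group $\exp\mathfrak u$.

The products of at most $b$ factors $\exp(sY)$, with $Y$ basic and $|s|\le b$, form compact sets that exhaust this group as $b\to\infty$. By Baire's theorem one of them has an interior point. Every compact subset of the group is therefore contained in one of them.

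For $R\ge1$, let $\delta_R$ multiply a monomial $\xi^i\varphi^jm^ah^c$ of weight $p$ by $R^{4(p-2)+i-j}$. This is an automorphism, because both $p-2$ and $i-j$ add under the bracket. On $\mathfrak u$ every exponent is at least one: it is $2$ for $\xi^2$, and at least $3p-8$ for $p\ge3$.

Let $g$ be the given exponential and take $R=1+\ell$. Then $\delta_R^{-1}g$ comes from a path of length at most one, so it lies in a fixed compact set. Write it as a bounded product as above and apply $\delta_R$. This expresses $g$ as a product of at most $C_k$ factors $\exp(sY)$, with $Y$ basic and $|s|\le C_k(1+\ell)^{C_k}$.

Every basic element has $i\ne j$. Conjugation by the squeezing operation $\exp(\kappa\,\xi\varphi)$ multiplies it by $e^{\kappa(j-i)}$. Hence

$$
\exp(sY)=\exp(\kappa\,\xi\varphi)\,\exp(s'Y)\,\exp(-\kappa\,\xi\varphi)
$$

for some $|s'|\le1$ and $|\kappa|\le\ln(2+|s|)$.

Split each squeezing operation into steps with $|\kappa|\le1$. Then $g$ is a product of at most $C_k\ln(2+\ell)$ elements of a fixed compact subset of $\mathcal G$. Since $\mathcal G$ is connected, that subset lies in a fixed power of $\Omega$. The powers of $\Omega$ are nested because $1\in\Omega$, which proves the claim. ∎
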